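\documentclass[11pt]{article}
\usepackage[a4paper, total={7in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand\inner[2]{\langle #1, #2 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\prox}{prox}

\title{An average speed restart scheme with optimal rates\\ for inertial dynamics and FISTA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a restarting scheme for inertial dynamics with vanishing viscosity and Hessian driven damping: the evolution is restarted when the speed falls to one half of its average since the last restart. The scheme uses no function values and no growth parameter, and it keeps no information from one run to the next. For a smooth convex function with quadratic growth $\mu$, we prove that the values converge at the accelerated rate $e^{-c\sqrt\mu\,t}$, where $c$ does not depend on the function. The exponent proved by Su, Boyd and Cand\`es, and by Maul\'en and Peypouquet, for the usual speed restart is exponentially small in the condition number. A test of the same form gives FISTA the optimal complexity $\mathcal O(\sqrt{L/\mu}\,\log(1/\eps))$ on composite problems, preserves its $\mathcal O(k^{-2})$ rate on all convex problems, and adapts to the growth conditions in between. We also show that the average cannot be dispensed with: for Nesterov's differential equation, no scale invariant monotone test on the current time, velocity and gradient yields the accelerated rate. The upper bounds rest on a new potential, the free-fall time of a point.
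\end{abstract}

\section{Introduction}

Inertial first order methods minimize a convex function $\phi$ by combining gradient steps with momentum. Nesterov's method \cite{Nes83} and its proximal version FISTA \cite{BT} have the optimal worst-case rate $\mathcal O(k^{-2})$. Their continuous-time model, due to Su, Boyd and Cand\`es \cite{SBC}, is
\begin{equation}\label{avd}\tag{AVD}
\ddot x(t)+\frac\alpha t\dot x(t)+\nabla\phi(x(t))=0 .
\end{equation}
To attenuate its oscillations, Attouch, Peypouquet and Redont \cite{APR} added a damping term driven by the Hessian:
\begin{equation}\label{din}\tag{DIN-AVD}
\ddot x(t)+\frac\alpha t\dot x(t)+\beta\nabla^2\phi(x(t))\dot x(t)+\nabla\phi(x(t))=0 .
\end{equation}
The same term appears in the high-resolution models of inertial algorithms \cite{SDJS,ACFR}, a family that includes
\begin{equation}\label{hr}\tag{HR}
\ddot x(t)+\frac\alpha t\dot x(t)+\beta\nabla^2\phi(x(t))\dot x(t)+\Big(1+\frac{\alpha\beta}t\Big)\nabla\phi(x(t))=0 .
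\end{equation}

Suppose that $\nabla\phi$ is $L$-Lipschitz and that $\phi$ has quadratic growth with parameter $\mu$. Restarting \eqref{avd} at suitable intervals of order $\mu^{-1/2}$ gives the \emph{accelerated rate} $e^{-c\sqrt\mu\,t}$. For the algorithm, this corresponds to the optimal count of $\mathcal O(\sqrt{L/\mu}\log(1/\eps))$ iterations \cite{NN,Nes04}. Since $\mu$ is seldom known, it is customary to restart instead when a simple test on the trajectory is positive. The best known ones are the function and gradient tests of O'Donoghue and Cand\`es \cite{OC}, and the speed test of \cite{SBC}, which restarts when $\norm{\dot x}$ stops increasing.

The guarantees for these tests are far from the accelerated rate. Linear convergence of the speed restart was proved for \eqref{avd} in \cite{SBC}, and for \eqref{din} under quadratic growth by Maul\'en and Peypouquet \cite{MP}. In both works, the exponent is exponentially small in $L/\mu$. Constant coefficients are treated in \cite{GMP}. A family of tests between the speed and function tests is studied in \cite{MGP}, where a linearly convergent speed restart for high-resolution systems is left as an open problem. Scagliotti and Colli Franzone \cite{SC} restart an undamped system when the ratio of kinetic energy to elapsed time peaks, and prove linear convergence. Theirs is the closest earlier use of a time average that we know of. For the gradient test, \cite{BCLShen} gives a non-accelerated linear rate in discrete time, while \cite{BCLSun} shows that the restart may never occur. Whether these heuristics have optimal complexity is recorded as open in \cite{BL}, and even their effect on the $\mathcal O(k^{-2})$ bound is delicate \cite{MPV}.

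Optimal or nearly optimal rates can be reached without knowing $\mu$ by more elaborate means. One can carry an estimate of $\mu$, or the lengths of the previous runs, and correct them by monitoring function values or gradient norms \cite{FQ,AKL,ACDLR,SM,LOZ}. For general growth conditions, one can run several copies of a method in parallel \cite{RG,WG}, solve bundle-level subproblems \cite{JTZ}, or control a curvature estimate \cite{KVDG}.

The purpose of this work is to show that a speed test is enough, provided that the speed is compared with its \emph{average} over the current run. We prove that the resulting scheme attains the accelerated rate:
\begin{itemize}
\item for \eqref{avd} and \eqref{hr}, with constants that do not depend on $L$ or $\beta$;
\item for \eqref{din}, in the range $\beta=\mathcal O(L^{-1/2})$ that arises from algorithms;
\item for FISTA, on nonsmooth composite problems.
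\end{itemize}
Each of these is a special case of a bound that holds for an arbitrary growth condition. In the opposite direction, we prove that a large class of instantaneous tests, which contains those of \cite{OC,SBC,MGP}, cannot give \eqref{avd} the accelerated rate. To our knowledge, ours is the first restart test with optimal complexity that uses neither function values, nor a growth parameter, nor information from earlier runs. Optimality refers to the order of the bounds. We have not optimized the numerical constants, which are much worse than those in \cite{AKL,ACDLR}.

The usual analysis of a restarting scheme bounds the progress made in each run. This cannot work here, because a run may be very short and make almost no progress. We show that such a run increases a bounded geometric quantity, the \emph{free-fall time}, in proportion to its duration.

The paper is organized as follows. Section \ref{sec:main} describes the scheme and states the results. Section \ref{sec:tech} introduces the free-fall time and contains the estimates for a single run. These are combined in Section \ref{sec:proof} to prove the main theorem. Section \ref{sec:fista} deals with FISTA, Section \ref{sec:lower} with instantaneous tests, and Appendix \ref{app} with \eqref{din}.

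\section{Restarted trajectories and main results}\label{sec:main}

Throughout, $\phi$ is a convex function on $\R^n$ that attains its minimum value $\phi^*$, and
$$\delta(x)=\phi(x)-\phi^*,\qquad d(x)=\dist\big(x,\argmin(\phi)\big).$$
In the continuous-time statements, $\nabla\phi$ is $L$-Lipschitz, $\alpha\ge3$ and $\beta\ge0$. In terms of the momentum $p=\dot x+\beta\nabla\phi(x)$, equation \eqref{hr} reads
\begin{equation}\label{system}
\dot x=p-\beta\nabla\phi(x),\qquad \dot p=-\frac\alpha t\,p-\nabla\phi(x).
\end{equation}
We start it with $x(0)=z$ and $p(0)=0$, which amounts to
\begin{equation}\label{volterra}
\dot x(t)=-\beta\nabla\phi(x(t))-\int_0^t\Big(\frac ut\Big)^\alpha\nabla\phi(x(u))\,du,\qquad x(0)=z .
\end{equation}
The right-hand side is a Lipschitz function of $x|_{[0,t]}$ for the uniform norm, so Picard's iteration gives a unique solution $y_z\in\mathcal C^1([0,\infty);\R^n)$. No second derivatives are needed. If $\beta=0$, then $y_z$ is the solution of \eqref{avd} that starts from $z$ at rest.

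\subsection{An average speed restarting scheme and the main theoretical result}

Fix $\theta>0$. For $z\notin\argmin(\phi)$, the \emph{restarting time} is
\begin{equation}\label{T}
T(z)=\inf\Big\{t>0\ :\ \norm{\dot y_z(t)}\le\frac\theta t\int_0^t\norm{\dot y_z(u)}\,du\Big\},
\end{equation}
with $\inf\emptyset=\infty$. For $\theta=1$, this is the moment at which the average speed stops increasing. We call the restriction of $y_z$ to $[0,T(z)]$ the \emph{run} from $z$.

\begin{definition}\label{def:traj}
Given $x_0\notin\argmin(\phi)$, set $z_0=x_0$, $S_0=0$ and, inductively, $S_{i+1}=S_i+T(z_i)$ and $z_{i+1}=y_{z_i}(T(z_i))$. The \emph{restarted trajectory} is given by $\chi(t)=y_{z_i}(t-S_i)$ on $[S_i,S_{i+1}]$. If $T(z_i)=\infty$, that run is the last one. If $z_i$ is a minimizer, the trajectory stays there.
\end{definition}

By Lemma \ref{lem:small} below, $\chi$ is defined on $[0,\infty)$ for the values of $\theta$ that we use. A \emph{growth modulus} is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ such that
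\begin{equation}\label{growth}
d(x)\le\omega\big(\delta(x)\big)
\end{equation}
whenever $0<\delta(x)\le\delta(x_0)$ and $d(x)\le d(x_0)$. The constant $\omega\equiv d(x_0)$ is always one. Quadratic growth, namely $\delta\ge\frac\mu2d^2$, corresponds to $\omega(\eta)=\sqrt{2\eta/\mu}$. It follows from $\mu$-strong convexity, and also from the \L ojasiewicz inequality $2\mu\delta\le\norm{\nabla\phi}^2$ assumed in \cite{MP} (see \cite{BNPS}). We write
$$\sigma(\eta)=\frac{\omega(\eta)}{\sqrt\eta}\qquad\hbox{and}\qquad\Omega(\eps)=\int_\eps^{2\delta(x_0)}\sigma(\eta)\,\frac{d\eta}\eta .$$

\begin{theorem}\label{thm:main}
Let $\alpha\ge3$, $\beta\ge0$ and $\theta\in(0,\frac12]$. If $\beta=0$, every $\theta\in(0,1]$ is allowed. There is a constant $C$, depending only on $\alpha$ and $\theta$, such that, for every growth modulus $\omega$, the restarted trajectory satisfies
\begin{equation}\label{master}
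t\le C\,\Omega\big(\delta(\chi(t))\big)\qquad\hbox{whenever }\delta(\chi(t))>0 .
\end{equation}
In particular, for all $t>0$:
\begin{enumerate}[(i)]
\item $\phi(\chi(t))-\phi^*\le4C^2d(x_0)^2/t^2$.
\item If $\delta\ge\frac\mu2d^2$, then $\phi(\chi(t))-\phi^*\le2e^{-c\sqrt\mu\,t}\big(\phi(x_0)-\phi^*\big)$, with $c=1/(\sqrt2\,C)$.
\item If $\delta\ge\mu d^q$ with $q>2$, then $\phi(\chi(t))-\phi^*\le\Big(\dfrac{2qC}{(q-2)\mu^{1/q}\,t}\Big)^{2q/(q-2)}$.
\end{enumerate}
\end{theorem}

For \eqref{din} restarted from rest, which is the setting of \cite{MP}, the result holds once a minimal duration is imposed on the runs. This duration plays the role of the parameter $k_{\min}$ in the algorithms of \cite{SBC,MP}.

\begin{theorem}\label{thm:din}
Given $\alpha\ge3$, $\theta\in(0,\frac12]$ and $\beta_0>0$, there are constants $k_0$ and $C$ with the following property. Let $\phi$ be of class $\mathcal C^2$ and let $0<\beta\sqrt L\le\beta_0$. Define $\chi$ using the solutions of \eqref{din} with zero initial velocity, and with the infimum in \eqref{T} restricted to $t\ge k_0\beta$. If \eqref{growth} holds whenever $0<\delta(x)\le\delta(x_0)$, then \eqref{master} holds. In particular, so do (ii) and (iii).
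\end{theorem}

\begin{remark}
Some bound on $\beta$ is necessary in Theorem \ref{thm:din}. Take $\phi(x)=\frac\mu2x^2$ on $\R$, $x_0>0$ and $\beta^2\mu\ge4$. The region $\{x>0,\ \dot x\ge-2x/\beta\}$ is invariant under \eqref{din} and under restarts from rest. Hence $\chi(t)\ge x_0e^{-2t/\beta}$, whatever the restarting times.
\end{remark}

\subsection{The algorithm}

Let $\phi=f+\psi$, where $f$ is convex with $L$-Lipschitz gradient, and $\psi$ is proper, lower semicontinuous and convex. Fix a step size $s\in(0,1/L]$. A run of FISTA from $z$ sets $x_0=y_0=z$ and computes, for $k\ge1$,
\begin{equation}\label{fista}
x_k=\prox_{s\psi}\big(y_{k-1}-s\nabla f(y_{k-1})\big),\qquad y_k=x_k+\frac{k-1}{k+2}\,(x_k-x_{k-1}).
\end{equation}
It ends at the first $k$ such that
\begin{equation}\label{test}
(k+7)\norm{x_k-x_{k-1}}\le\theta\sum_{j=1}^k\norm{x_j-x_{j-1}},
\end{equation}
and the next run starts from $x_k$. We denote by $\chi(N)$ the point $x_k$ produced by the $N$-th iteration overall. The initial point $\chi(0)$ is assumed to satisfy $0<\delta(\chi(0))<\infty$, and it takes the place of $x_0$ in the definitions of $\omega$ and $\Omega$.

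\begin{theorem}\label{thm:fista}
Let $\theta\in(0,\frac12]$. There are constants $C,c>0$, depending only on $\theta$, such that
\begin{equation}\label{master2}
N\le\frac C{\sqrt s}\,\Omega\big(\delta(\chi(N))\big)\qquad\hbox{whenever }\delta(\chi(N))>0,
\end{equation}
for every growth modulus with $\omega(\eta)\ge\sqrt{s\eta}$ on $(0,\delta(\chi(0))]$. Moreover, for all $N\ge1$:
\begin{enumerate}[(i)]
\item $\phi(\chi(N))-\phi^*\le C\,d(\chi(0))^2/(sN^2)$.
\item If $\delta\ge\frac\mu2d^2$ with $\mu s\le2$, then $\phi(\chi(N))-\phi^*\le2e^{-c\sqrt{\mu s}\,N}\big(\phi(\chi(0))-\phi^*\big)$.
\end{enumerate}
\end{theorem}

Any modulus can be replaced by $\max\{\omega(\eta),\sqrt{s\eta}\}$, at the price of an additive logarithmic term in \eqref{master2}. With $s=1/L$, growth of order $q>2$ thus gives $\mathcal O(\sqrt L\,\mu^{-1/q}\eps^{1/q-1/2})$ iterations as $\eps\to0$. This order, and those in (i) and (ii), are optimal among first order methods in high dimension \cite{NN,Nes04}.

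\subsection{Instantaneous tests}

Let $\beta=0$. Along a run $x=y_z$, the vector
$$\nu(t)=\nabla\phi(x(t))+\frac{\alpha+1}t\,\dot x(t)$$
measures the deviation from the motion on an affine function, for which it vanishes. Up to isometries and changes of the units of time and length, a triple $(t,\dot x,\nabla\phi(x))$ with $\dot x\ne0$ and $\nu\neq0$ is determined by
$$\rho=\frac{t\norm\nu}{\norm{\dot x}}\qquad\hbox{and}\qquad\gamma=\frac{\inner\nu{\dot x}}{\norm\nu\norm{\dot x}}.$$
We consider all tests on $(\rho,\gamma)$ that ignore sufficiently small deviations and are monotone, in the sense that they impose a threshold on the size of the deviation in each direction.

\begin{definition}
An \emph{instantaneous test} is a function $\Theta:[-1,1]\to[\Theta_0,\infty]$, where $\Theta_0>0$. No regularity is assumed. The test is positive at time $t>0$ if $\dot x(t)=0$, or if $\nu(t)\ne0$ and $\rho(t)\ge\Theta(\gamma(t))$. The restarting time is the infimum of the times at which the test is positive.
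\end{definition}

By \eqref{avd}, $\frac12\frac d{dt}\norm{\dot x}^2=(1-\rho\gamma)\norm{\dot x}^2/t$. Therefore, the speed test, the function and gradient tests, and the tests of \cite{MGP} all have the form $\Theta(\gamma)=b/\gamma$ for $\gamma>0$ and $\Theta(\gamma)=\infty$ otherwise. They correspond to $b=1$, $b=\alpha+1$ and $b\in[1,\alpha+1]$, respectively.

\begin{theorem}\label{thm:lower}
Restart \eqref{avd} by means of any instantaneous test. For all $C,c>0$, there exist $n$, $\mu>0$, a $\mu$-strongly convex function $\phi\in\mathcal C^2(\R^n)$ with Lipschitz gradient, $x_0\in\R^n$ and $t>0$ such that
$$\phi(\chi(t))-\phi^*>Ce^{-c\sqrt\mu\,t}\big(\phi(x_0)-\phi^*\big).$$
\end{theorem}

\section{Technicalities}\label{sec:tech}

\subsection{The free-fall time}

In this subsection, $\phi$ need only be proper, lower semicontinuous and convex, with a minimizer. For $x$ in its domain, define
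$$D_x(r)=\phi(x)-\min_{\norm{u-x}\le r}\phi(u)\qquad\hbox{and}\qquad F(x)=\int_0^{d(x)}\frac{dr}{\sqrt{D_x(r)}}.$$
Up to a factor $\sqrt2$, $F(x)$ is the time that a frictionless particle, released at $r=0$ in the potential $-D_x$, takes to reach the bottom. We call it the \emph{free-fall time}. If $x$ is not a minimizer, convexity on the segment from $x$ to the nearest minimizer gives $D_x(r)\ge r\delta(x)/d(x)$ for $r\le d(x)$. Hence
\begin{equation}\label{Fbound}
0\le F(x)\le\frac{2d(x)}{\sqrt{\delta(x)}}.
\end{equation}

The next definition says that, up to a small error in the values, the slope ahead of $z_+$ is a fraction of the slope that has just been descended. Set
$$H(a)=\sqrt{1+a}-\sqrt a\in(0,1],\qquad a\ge0 .$$

\begin{definition}
Let $\tau>0$ and $m\in(0,1]$. A pair $(z,z_+)$ of points in the domain of $\phi$ is a \emph{$(\tau,m)$-slowdown} if $\Delta=\phi(z)-\phi(z_+)>0$, $\norm{z_+-z}\le\tau\sqrt\Delta$, and there are $a\ge0$ and $\kappa>0$ such that $\kappa+m\le H(a)$ and
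\begin{equation}\label{slow}
\phi(u)\ge\phi(z_+)-a\Delta-\frac{\kappa\sqrt\Delta}\tau\norm{u-z_+}\qquad\hbox{for all }u\in\R^n .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:key}
If $(z,z_+)$ is a $(\tau,m)$-slowdown, then
$$\delta(z)\ge(1+m^2)\,\delta(z_+)\qquad\hbox{or}\qquad F(z_+)\ge F(z)+m\tau .$$
\end{lemma}

\begin{proof}
Assume that the first inequality fails, so that $\delta(z_+)>\Delta/m^2$. Write $r_0=\tau\sqrt\Delta$ and $d_+=d(z_+)$. Convexity on the segment $[z,z_+]$ gives $D_z(r)\ge r\Delta/r_0$ for $r\le r_0$. The triangle inequality gives $D_z(r_0+r)\ge\Delta+D_{z_+}(r)$ for $r\ge0$, and $d(z)\le r_0+d_+$. Therefore,
$$F(z_+)-F(z)\ge-2\tau+\int_0^{d_+}\Big[\frac1{\sqrt{D_{z_+}(r)}}-\frac1{\sqrt{\Delta+D_{z_+}(r)}}\Big]dr .$$
The integrand is a decreasing function of $D_{z_+}(r)$, and $D_{z_+}(r)\le\Delta(a+\kappa r/r_0)$ by \eqref{slow}. Substituting $w=a+\kappa r/r_0$ and writing $b=a+\kappa d_+/r_0$, we obtain
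$$F(z_+)-F(z)\ge-2\tau+\frac\tau\kappa\int_a^b\Big[\frac1{\sqrt w}-\frac1{\sqrt{1+w}}\Big]dw=\frac{2\tau}\kappa\big(H(a)-\kappa-H(b)\big).$$
Now $b\Delta\ge D_{z_+}(d_+)=\delta(z_+)>\Delta/m^2$, so $H(b)\le1/(2\sqrt b)<m/2$. The right-hand side is then at least $m\tau/\kappa$, and $\kappa\le1$.
\end{proof}

\subsection{What the speed reveals about the function}

In the rest of this section, the parameters are as in Theorem \ref{thm:main}. We fix $z\notin\argmin(\phi)$ and write $x=y_z$, $T=T(z)$,
$$g(t)=\nabla\phi(x(t)),\quad v(t)=\norm{\dot x(t)},\quad\ell(t)=\int_0^tv(u)\,du,\quad\Delta(t)=\phi(z)-\phi(x(t)),$$
as well as
$$\lambda(t)=\beta+\frac t{\alpha+1}\qquad\hbox{and}\qquad I(t)=\int_0^t\frac{v(u)^2}{u+\alpha\beta}\,du .$$

\begin{lemma}\label{lem:small}
The restarting time \eqref{T} has a positive lower bound that does not depend on $z$. The same is true for every instantaneous test.
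\end{lemma}

\begin{proof}
We have $\norm{g(t)-g(0)}\le L\ell(t)$, so \eqref{volterra} gives $\norm{\dot x+\lambda g(0)}\le\lambda L\ell$. In particular, $\dot\ell\le\lambda(\norm{g(0)}+L\ell)$, whence
$$L\ell(t)\le\Big(e^{L\int_0^t\lambda}-1\Big)\norm{g(0)}.$$
It follows that $v=(1+o(1))\lambda\norm{g(0)}$ as $t\to0$, uniformly in $z$. Thus $tv/\ell$ tends uniformly to $1$ if $\beta>0$, and to $2$ if $\beta=0$. In both cases, the limit exceeds $\theta$. If $\beta=0$, we also have $\norm\nu\le2L\ell$, so that $\rho\to0$ uniformly.
\end{proof}

By \eqref{volterra}, $-\dot x/\lambda$ is a weighted mean of past gradients. Such a mean is an approximate subgradient at the current point, which is the classical aggregation principle of bundle methods \cite{HUL}. Here, the error is controlled by the speed alone.

\begin{lemma}\label{lem:cert}
For every $t>0$, we have
\begin{equation}\label{energy}
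\Delta\ge\tfrac12\norm p^2+\alpha I\qquad\hbox{and}\qquad\ell^2\le\Big(\frac{t^2}2+\alpha\beta t\Big)I,
\end{equation}
and the first inequality is an equality if $\beta=0$. Moreover, there is $\eps(t)\ge0$ such that $\Delta+\eps\le(\alpha+1)I$ and
\begin{equation}\label{cert}
\phi(w)\ge\phi(x(t))-\eps(t)-\frac{v(t)}{\lambda(t)}\norm{w-x(t)}\qquad\hbox{for all }w\in\R^n .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{system} and the Cauchy--Schwarz inequality,
$$\frac d{dt}\Big(\Delta-\tfrac12\norm p^2\Big)=\frac\alpha t\norm p^2+\beta\norm g^2\ge\frac{(\norm p+\beta\norm g)^2}{t/\alpha+\beta}\ge\frac{\alpha v^2}{t+\alpha\beta},$$
with equality if $\beta=0$. This gives the first part of \eqref{energy}. The second one is the Cauchy--Schwarz inequality again.

Let $B(t,u)=\phi(x(t))-\phi(x(u))-\inner{g(u)}{x(t)-x(u)}\ge0$. By convexity,
\begin{equation}\label{tangent}
\phi(w)\ge\phi(x(t))+\inner{g(u)}{w-x(t)}-B(t,u).
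\end{equation}
We integrate this in $u$ against the measure $u^\alpha du$ on $[0,t]$, plus an atom of mass $\beta t^\alpha$ at $t$. The total mass is $M=t^\alpha\lambda$, and the integral of $g$ is $-t^\alpha\dot x$ by \eqref{volterra}. This proves \eqref{cert} with $\eps=e/M$, where $e(t)=\int_0^tu^\alpha B(t,u)\,du$. Since $B(t,t)=0$ and $\partial_tB(t,u)=\inner{g(t)-g(u)}{\dot x(t)}$, we have
$$\dot e=M\inner g{\dot x}+t^\alpha v^2=-M\dot\Delta+t^\alpha v^2 .$$
As $e\ge0$ and $M$ increases, $\dot\eps\le\dot e/M$. Hence $\dot\Delta+\dot\eps\le v^2/\lambda\le(\alpha+1)\dot I$. It remains to integrate, using that $\eps(t)\to0$ as $t\to0$.
\end{proof}

\subsection{Estimates for the restarting time}

We first show that the restart does not come too early.

\begin{proposition}\label{prop:early}
If $T<\infty$, then $(z,x(T))$ is a $(\tau,\frac1{150})$-slowdown for some $\tau\ge T/\sqrt{2(\alpha+1)}$.
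\end{proposition}

\begin{proof}
All quantities are evaluated at $T$, where $Tv=\theta\ell>0$. In particular, $\Delta\ge\alpha I>0$.

Let $\theta\le\frac12$, and set $\tau^2=T^2/(2\alpha)+\beta T$, so that $\tau^2\le T\lambda$. Lemma \ref{lem:cert} gives
$$\norm{x(T)-z}\le\ell\le\tau\sqrt\Delta,\qquad\eps\le I\le\frac\Delta3,\qquad\frac v\lambda=\frac{\theta\ell}{T\lambda}\le\frac{\sqrt\Delta}{2\tau}.$$
Thus \eqref{slow} holds with $a=\frac13$ and $\kappa=\frac12$, and $H(a)-\kappa=\frac1{\sqrt3}-\frac12>0.07$.

Now let $\beta=0$ and $\theta\le1$. Set $\xi=v^2/(2I)$, which lies in $(0,\frac14]$ by \eqref{energy}, and $w=\sqrt{(1-\xi)/(\alpha+1)}$. Lemma \ref{lem:cert} gives
$$\Delta=(\alpha+\xi)I=(\alpha+1)(1-w^2)I\qquad\hbox{and}\qquad\eps\le(1-\xi)I=(\alpha+1)w^2I .$$
Take $\tau=T\sqrt{I/(2\Delta)}\ge T/\sqrt{2(\alpha+1)}$. Then $\ell\le\tau\sqrt\Delta$, and \eqref{slow} holds with $a=w^2/(1-w^2)$ and $\kappa=\sqrt\xi/(1-w^2)$. We have
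$$H(a)-\kappa=\frac{P(w)-\sqrt\xi}{1-w^2},\qquad\hbox{where}\qquad P(w)=(1-w)\sqrt{1-w^2}.$$
The function $P$ decreases, and $w\le w_0:=\frac12\sqrt{1-\xi}\in[\frac{\sqrt3}4,\frac12]$. Therefore,
$$P(w)^2-\xi\ge P(w_0)^2-1+4w_0^2=w_0\big(4w_0+2w_0^2-w_0^3-2\big)>\frac1{100},$$
because the last polynomial increases on that interval and exceeds $0.011$ at $\frac{\sqrt3}4$. Since $P(w)+\sqrt\xi\le\frac32$, we conclude that $H(a)-\kappa\ge\frac1{150}$.
\end{proof}

To show that the restart does not come too late, we use an elementary observation.

\begin{lemma}\label{lem:obs}
Let $R=d(z)$, let $t,C_1>0$, and set $\eta=\min\{\delta(z),C_1^2R^2/t^2\}$. Suppose that some point $x'$ satisfies \eqref{growth}, $\norm{x'-z}\le R/2$ and $\delta(x')\le\eta$. Then $t\le2C_1\sigma(\eta)$.
\end{lemma}

\begin{proof}
We have $R/2\le d(x')\le\omega(\eta)$ and $t\le C_1R/\sqrt\eta$.
\end{proof}

\begin{proposition}\label{prop:late}
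For all $t>0$, $\delta(x(t))\le\delta(z)$ and $d(x(t))\le d(z)$. If, moreover, $\delta(z)\le\delta(x_0)$ and $d(z)\le d(x_0)$, then for each finite $t\in(0,T]$ there is a positive $\eta\in[\delta(x(t)),\delta(z)]$ such that $t\le C_0\sigma(\eta)$. The constant $C_0$ depends only on $\alpha$ and $\theta$.
\end{proposition}

\begin{proof}
The first inequality follows from \eqref{energy}. Let $x^*$ be the minimizer nearest to $z$, and $R=d(z)$. We use the standard energy of \cite{SBC,APR}. Set
$$r=\frac t{\alpha-1},\qquad A=r(r+\beta),\qquad\zeta=x+rp,\qquad\mathcal E=A\,\delta(x)+\tfrac12\norm{\zeta-x^*}^2 .$$
By \eqref{system}, $\dot\zeta=-(r+\beta)g$. Since $\dot A\le r+\beta$ for $\alpha\ge3$, convexity gives
$$\dot{\mathcal E}=\dot A\,\delta(x)-(r+\beta)\inner g{x-x^*}-\beta A\norm g^2\le-\beta A\norm g^2 .$$
Consequently,
\begin{equation}\label{lyap}
\delta(x(t))\le\frac{(\alpha-1)^2R^2}{2t^2},\qquad\norm{\zeta-x^*}\le R,\qquad\int_0^\infty\beta A\norm g^2\le\frac{R^2}2 .
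\end{equation}
Next, $\inner g{x-x^*}\ge0$ and $p=(\zeta-x)/r$ imply
\begin{equation}\label{fejer}
\frac12\frac d{dt}\norm{x-x^*}^2\le\frac1r\norm{x-x^*}\big(\norm{\zeta-x^*}-\norm{x-x^*}\big).
\end{equation}
Hence $d(x(t))\le\norm{x(t)-x^*}\le R$, and $\norm p\le2R/r$. Using $v\le\norm p+\beta\norm g$, the Cauchy--Schwarz inequality, \eqref{lyap} and $\beta/A\le1/r$, we get
$$\ell(t)-\ell(t/2)\le2R(\alpha-1)\ln2+R\sqrt{\tfrac12(\alpha-1)\ln2}\le2\alpha R .$$
On $(0,T)$ we have $t\dot\ell>\theta\ell$, so $\ell(t)/t^\theta$ increases. For $t\le T$, this gives $\ell(t/2)\le2^{-\theta}\ell(t)$, and then $\ell(t)\le2\alpha R/(1-2^{-\theta})$. Define $c\in(0,1)$ by $c^\theta=(1-2^{-\theta})/(4\alpha)$. Then
$$\norm{x(ct)-z}\le\ell(ct)\le c^\theta\ell(t)\le R/2 .$$
We apply Lemma \ref{lem:obs} with $x'=x(ct)$ and $C_1=(\alpha-1)/c$. By \eqref{lyap}, both $\delta(x')$ and $\delta(x(t))$ are at most $\eta$.
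\end{proof}

\section{Function value decrease and proof of Theorem \ref{thm:main}}\label{sec:proof}

The following result turns estimates for single runs into a rate. It applies in continuous or discrete time, and to nonsmooth functions.

\begin{proposition}\label{prop:count}
Let $\chi$ be a concatenation of runs, finitely many of which start in each bounded time interval. Let $m\in(0,1]$ and $C_0>0$. Assume that every run $x$, with initial point $z\notin\argmin(\phi)$ and duration $T\in(0,\infty]$, has the following properties:
\begin{enumerate}[(a)]
\item The point $z$ satisfies \eqref{growth}. For each finite $t\in(0,T]$, there is $\eta>0$ such that $\delta(x(t))\le\eta\le\delta(z)$ and $t\le C_0\sigma(\eta)$.
\item If $T<\infty$, then $(z,x(T))$ is a $(\tau,m)$-slowdown with $\tau\ge T/C_0$.
\end{enumerate}
Then \eqref{master} holds, with a constant that depends only on $m$ and $C_0$.
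\end{proposition}

\begin{proof}
Fix $t>0$ with $\eps=\delta(\chi(t))>0$. Let $z_0,\dots,z_k$ be the initial points of the runs that start before time $t$. By (a), $\delta(z_0)\ge\dots\ge\delta(z_k)\ge\eps$. Set $q=1+m^2$. Call an index $i$ \emph{marked} if $i=k$, or if $i<k$ and $\delta(z_i)\ge q\,\delta(z_{i+1})$. Let $i_1<\dots<i_J=k$ be the marked indices, and set $a_j=\delta(z_{i_j})$ and $a_{J+1}=\eps$. Observe that $a_{j+1}\le a_j/q$ for $j<J$.

By Lemma \ref{lem:key} and (b), an unmarked run of duration $T$ increases $F$ by at least $mT/C_0$. In view of \eqref{Fbound}, the consecutive unmarked runs that immediately precede run $i_j$ have total duration at most
$$\frac{C_0}mF(z_{i_j})\le\frac{2C_0}m\,\sigma(a_j).$$
By (a), the time spent in run $i_j$ before $t$ is at most $C_0\sigma(\eta_j)$, for some $\eta_j\in[a_{j+1},a_j]$. Hence
$$t\le\frac{2C_0}m\sum_{j=1}^J\sigma(a_j)+C_0\sum_{j=1}^J\sigma(\eta_j).$$
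Since $\omega$ is nondecreasing, we have
$$\int_\eta^{q\eta}\sigma(u)\frac{du}u\ge2\big(1-q^{-1/2}\big)\sigma(\eta)\qquad\hbox{for every }\eta>0.$$
The intervals $(a_j,qa_j)$ are pairwise disjoint. So are the intervals $(\eta_j,q\eta_j)$ with $j$ of a given parity, because $q\eta_{j+2}\le qa_{j+2}\le a_{j+1}\le\eta_j$. All of them lie in $(\eps,2\delta(z_0))$. We conclude that
\[t\le\frac{C_0(1+1/m)}{1-q^{-1/2}}\,\Omega(\eps).\qedhere\]
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:small}, the restarts do not accumulate. By Proposition \ref{prop:late} and induction, $\delta\le\delta(x_0)$ and $d\le d(x_0)$ along $\chi$. Propositions \ref{prop:late} and \ref{prop:early} then give (a) and (b), respectively, and \eqref{master} follows from Proposition \ref{prop:count}. For (i), (ii) and (iii), take $\omega(\eta)=d(x_0)$, $\sqrt{2\eta/\mu}$ and $(\eta/\mu)^{1/q}$. The corresponding values of $\Omega(\eps)$ are at most
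$$\frac{2d(x_0)}{\sqrt\eps},\qquad\sqrt{\frac2\mu}\,\ln\frac{2\delta(x_0)}\eps\qquad\hbox{and}\qquad\frac{2q}{q-2}\,\mu^{-1/q}\eps^{1/q-1/2},$$
and it suffices to solve \eqref{master} for $\delta(\chi(t))$.\hfill$\square$

\section{Algorithmic consequences and proof of Theorem \ref{thm:fista}}\label{sec:fista}

Replacing $\phi$ by $s\phi$, and $\omega(\eta)$ by $\omega(\eta/s)$, we may assume that $s=1$. Consider the run \eqref{fista} from a point $z\notin\argmin(\phi)$ in the domain of $\phi$, and let $K\le\infty$ be its length. Write
$$w_k=x_k-x_{k-1},\quad v_k=\norm{w_k},\quad\ell_k=\sum_{j=1}^kv_j,\quad E_k=\phi(x_k)+\tfrac12v_k^2,\quad\Delta_k=\phi(z)-\phi(x_k),$$
$$b_k=\frac{k-1}{k+2},\qquad q_k=\frac{1-b_k^2}2=\frac{3(2k+1)}{2(k+2)^2},\qquad\lambda_k=\frac{k+2}4,\qquad J_k=\sum_{j=1}^{k-1}q_jv_j^2 .$$
Since $z$ is not a minimizer, $v_1>0$, and so $K\ge2$. We use the proximal-gradient inequality \cite[Lemma 2.3]{BT}:
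\begin{equation}\label{pg}
\phi(x_k)+\tfrac12\norm{u-x_k}^2\le\phi(u)+\tfrac12\norm{u-y_{k-1}}^2\qquad\hbox{for all }u\in\R^n .
\end{equation}
The choice $u=x_{k-1}$ shows that $E_1\le\phi(z)$ and
\begin{equation}\label{denergy}
E_{k+1}\le E_k-q_kv_k^2,\qquad\hbox{whence}\qquad\Delta_k\ge\tfrac12v_k^2+J_k .
\end{equation}

The discrete counterpart of Lemma \ref{lem:cert} is the following.

\begin{lemma}\label{lem:dcert}
For $k\ge2$ and $u\in\R^n$, we have $\phi(u)\ge\phi(x_k)-\Delta_k-\dfrac{v_k}{\lambda_k}\norm{u-x_k}$.
\end{lemma}

\begin{proof}
Let $\phi(u)<\infty$. We prove by induction that
\begin{equation}\label{ind}
\lambda_k\big(E_k-\phi(u)\big)\le\inner{w_k}{u-x_k}+v_k^2+\frac k4J_k .
\end{equation}
For $k=2$, this follows from \eqref{pg}, because $y_1=x_1$ and $\lambda_2=1$. At step $k+1$, inequality \eqref{pg} reads
$$\phi(x_{k+1})-\phi(u)\le\inner{w_{k+1}-b_kw_k}{u-x_{k+1}}+\tfrac12\norm{w_{k+1}-b_kw_k}^2 .$$
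Add $\frac12v_{k+1}^2$ to both sides, and then add $b_k$ times \eqref{ind}. The terms in $\inner{w_k}{w_{k+1}}$ cancel. Using $E_k\ge E_{k+1}+q_kv_k^2$ and $\lambda_{k+1}=1+b_k\lambda_k$, we obtain
$$\lambda_{k+1}\big(E_{k+1}-\phi(u)\big)\le\inner{w_{k+1}}{u-x_{k+1}}+v_{k+1}^2+b_k\frac k4J_k+b_k\Big(1+\frac{b_k}2-\lambda_kq_k\Big)v_k^2 .$$
The last parenthesis equals $\frac{6k+9}{8k+16}\le\frac34$. Also, $3b_k\le(k+1)q_k$, because $2(k-1)(k+2)\le(k+1)(2k+1)$. The last two terms therefore add up to at most $\frac{k+1}4J_{k+1}$, which completes the induction.

Since $\lambda_k\ge\max\{1,k/4\}$, inequality \eqref{ind} gives $\phi(u)\ge\phi(x_k)-\frac12v_k^2-J_k-\frac{v_k}{\lambda_k}\norm{u-x_k}$. We conclude by \eqref{denergy}.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:fista}}

We verify the hypotheses of Proposition \ref{prop:count}.

\smallskip\noindent\emph{Property (b).} Let $K<\infty$. We have $1/q_j\le(j+5)/3$ for $j\ge1$. The Cauchy--Schwarz inequality and \eqref{denergy} give $\ell_K\le\tau\sqrt{\Delta_K}$, where
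$$\tau^2=2+\sum_{j=1}^{K-1}\frac{j+5}3=\frac{K^2+9K+2}6 .$$
Observe that $K^2\le6\tau^2\le(K+2)(K+7)$. By \eqref{test},
$$\frac{v_K}{\lambda_K}\le\frac{4\theta\ell_K}{(K+2)(K+7)}\le\frac{\sqrt{\Delta_K}}{3\tau}.$$
By Lemma \ref{lem:dcert}, \eqref{slow} holds with $a=1$ and $\kappa=\frac13$. Since $H(1)-\frac13>0.08$, property (b) follows.

\smallskip\noindent\emph{Property (a).} Let $x^*$ be the minimizer nearest to $z$, and $R=d(z)$. Set $t_k=(k+1)/2$, $\zeta_0=z$ and $\zeta_k=x_{k-1}+t_kw_k$. As in \cite{BT}, we take $u=(1-1/t_k)x_{k-1}+x^*/t_k$ in \eqref{pg} to get
$$t_k^2\,\delta(x_k)+\tfrac12\norm{\zeta_k-x^*}^2\le t_k(t_k-1)\,\delta(x_{k-1})+\tfrac12\norm{\zeta_{k-1}-x^*}^2 .$$
Since $t_1=1$ and $t_k(t_k-1)\le t_{k-1}^2$, the left-hand side is at most $R^2/2$. As $x_k$ is a convex combination of $x_{k-1}$ and $\zeta_k$, we deduce that
\begin{equation}\label{dlyap}
\delta(x_k)\le\frac{2R^2}{(k+1)^2},\qquad\norm{x_k-x^*}\le R,\qquad v_k\le\frac{4R}{k+1}.
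\end{equation}
Together with \eqref{denergy}, this shows that \eqref{growth} applies at every point of $\chi$ that is not a minimizer.

For $1\le j<K$, the test \eqref{test} fails. Hence $\theta\ell_j<(j+7)v_j\le16R$, and
$$\ell_{j-1}=\ell_j-v_j\le\Big(1-\frac\theta{j+7}\Big)\ell_j\le\Big(\frac{j+7}{j+8}\Big)^\theta\ell_j .$$
For $j<k\le K$, it follows that $\ell_j\le\big(\frac{j+8}{k+7}\big)^\theta\ell_{k-1}\le\big(\frac{j+8}k\big)^\theta\frac{16R}\theta$. Set $c_1=(\theta/32)^{1/\theta}$.

If $c_1k\ge16$, take $j=\lfloor c_1k\rfloor-8$. Then $\ell_j\le R/2$ and $j+1\ge c_1k/2$. By \eqref{dlyap}, Lemma \ref{lem:obs} applies with $t=k$, $x'=x_j$ and $C_1=\sqrt8/c_1$, and the resulting $\eta$ is at least $\delta(x_k)$. If $c_1k<16$, take $\eta=\delta(z)$. Then $\sigma(\eta)\ge1$ by hypothesis, so $k\le16\sigma(\eta)/c_1$. This proves (a), and hence \eqref{master2}.

\smallskip\noindent\emph{The rates.} Statement (ii) is the case $\omega(\eta)=\sqrt{2\eta/\mu}$. For (i), let $K$ be the length of the first run and $R=d(\chi(0))$. If $N\le2K$, then \eqref{dlyap} and \eqref{denergy} give $\delta(\chi(N))\le8R^2/N^2$. Otherwise, we apply \eqref{master2} to the trajectory that starts from $\chi(K)$, with $\omega\equiv R$ and $N-K\ge N/2$ iterations. This is allowed because $\delta(\chi(K))\le R^2$ and $d(\chi(K))\le R$. Enlarging $C$, we obtain (i).\hfill$\square$

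\section{Instantaneous tests and proof of Theorem \ref{thm:lower}}\label{sec:lower}

The proof distinguishes how the test responds to a large force that is almost orthogonal to the velocity. If it reacts, a sequence of grazing collisions makes it restart too often. If it does not, a fast rotation of small amplitude prevents it from restarting at all. In both cases, the restarts do not accumulate, by Lemma \ref{lem:small}. Fix $C,c>0$.

\subsection{Tests that restart too often}

Assume that every neighborhood of $0$ contains a point where $\Theta$ is finite. Fix an integer $N\ge1$, and define $h$ by $(2N+1)h=\frac18$. Let $e_0,\dots,e_N$ be the canonical basis of $\R^{N+1}$, and write $\xi=\inner x{e_0}$ and $w_j=N^{-1/2}e_0-e_j$. Choose a convex function $W\in\mathcal C^2(\R)$, with bounded second derivative, such that $W=0$ on $(-\infty,0]$ and $W'>0$ on $(0,\infty)$. We take $x_0=0$ and consider
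$$\phi_0(x)=\tfrac12\norm x^2-\xi,\qquad\phi_j(x)=\phi_{j-1}(x)+W\Big(K_j\big(\inner{w_j}x-N^{-1/2}l_j\big)\Big),\quad1\le j\le N,$$
where $K_j,l_j>0$ will be chosen in turn.

Each $\phi_j$ is $1$-strongly convex, vanishes at $0$, and is bounded below by $-\frac12$ and by $-\xi$. It takes the value $-\frac14$ at the point $\frac12(1,N^{-1/2},\dots,N^{-1/2})$. Thus, for each of these functions,
\begin{equation}\label{gap}
\xi\le\tfrac18\quad\Longrightarrow\quad\delta(x)\ge\tfrac18\ge\tfrac14\,\delta(x_0).
\end{equation}
Along the restarted trajectory, $\phi_j\le0$, so $\xi\ge0$ and $\partial_\xi\phi_j\ge-1$. By \eqref{volterra}, $\dot\xi$ is at most the time elapsed since the last restart. Therefore, after any restart, $\xi$ needs a time of at least $\sqrt{2h}$ to increase by $h$.

We shall arrange the following, for $j=0,\dots,N$:
\begin{quote}
$(\mathrm P_j)$ The trajectory of $\phi_j$ begins a run at some time $S\ge j\sqrt{2h}$, and $\xi\le(2j+1)h$ on $[0,S]$.
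\end{quote}
Since $N\sqrt{2h}\to\infty$ as $N\to\infty$, property $(\mathrm P_N)$ and \eqref{gap} prove the theorem for large $N$.

Property $(\mathrm P_0)$ holds with $S=0$. Assume $(\mathrm P_{j-1})$, and consider the trajectory $\chi$ of $\phi_{j-1}$, whose $e_j$-component is identically zero. If $\xi$ never exceeds $\frac18$, the theorem already follows from \eqref{gap}. Otherwise, every level in $(2jh,(2j+1)h)$ is reached. Since $\xi$ is piecewise $\mathcal C^1$, Sard's theorem provides such a level $l_j$ whose first hitting time $\bar t$ is interior to a run and satisfies $\dot\xi(\bar t)>0$. By the preceding paragraph, $\bar t\ge j\sqrt{2h}$. The term added in $\phi_j$ vanishes on an open half-space that contains $\chi([0,\bar t))$. The trajectories of $\phi_j$ and $\phi_{j-1}$ thus coincide on $[0,\bar t]$, whatever the value of $K=K_j$.

Let $x$ be the solution of \eqref{avd} for $\phi_j$ that continues the run in progress at time $\bar t$. Let $t_*>0$ be the age of that run at time $\bar t$, and let $v_*=\dot x(t_*)$. We have $\inner{w_j}{v_*}>0$. The function $q_K(s)=K\big(x(t_*+s/K)-x(t_*)\big)$ satisfies
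$$q_K''=-W'\big(\inner{w_j}{q_K}\big)w_j-\frac1K\Big[\frac\alpha t\dot x+\nabla\phi_{j-1}(x)\Big].$$
The bracket is bounded independently of $K$, because $\phi_j(x)+\frac12\norm{\dot x}^2\le0$. As $K\to\infty$, $q_K$ therefore converges in $\mathcal C^1$, on bounded intervals, to the solution of
$$q''=-W'\big(\inner{w_j}q\big)w_j,\qquad q(0)=0,\qquad q'(0)=v_* .$$
This is an elastic collision: $u=\inner{w_j}q$ solves $u''=-\norm{w_j}^2W'(u)$ with $u'(0)>0$. There are thus $0<s_1<s_2$ such that $u>0$ on $[s_1,s_2]$ and $u'(s_1)>0>u'(s_2)$. Moreover, $q'$ never vanishes. Indeed, its component orthogonal to $w_j$ is constant, and it is nonzero because $v_*\ne0$ is orthogonal to $e_j$.

For $s\in[s_1,s_2]$, we have $\nu=KW'(\inner{w_j}{q_K})w_j+\mathcal O(1)$. Hence $\rho\to\infty$ and $\gamma\to u'/(\norm{w_j}\norm{q'})$, uniformly on that interval. The last limit is positive at $s_1$ and negative at $s_2$. Choose $\bar\gamma$ strictly between these two values, with $\Theta(\bar\gamma)<\infty$. For large $K$, the intermediate value theorem gives a time at which $\gamma=\bar\gamma$ and $\rho\ge\Theta(\bar\gamma)$. A restart thus occurs in $[\bar t,\bar t+s_2/K]$. If $K$ is large enough, $\xi<(2j+1)h$ until then. This proves $(\mathrm P_j)$.

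\subsection{Tests that restart too seldom}

The remaining case is that $\Theta=\infty$ on $(-\gamma_0,\gamma_0)$ for some $\gamma_0>0$. The test is then negative whenever $\dot x\ne0$ and
\begin{equation}\label{neg}
t\,|\inner\nu{\dot x}|<\gamma_0\Theta_0\norm{\dot x}^2\qquad\hbox{or}\qquad|\inner\nu{\dot x}|<\gamma_0\norm\nu\norm{\dot x}.
\end{equation}

\noindent\emph{A slow trajectory.} Let $J$ solve $\ddot J+\frac\alpha t\dot J+J=0$, with $J(0)=1$ and $\dot J(0)=0$. It is a constant multiple of $t^{(1-\alpha)/2}$ times the Bessel function of order $(\alpha-1)/2$, so $\limsup_{t\to\infty}t^{\alpha/2}|J(t)|>0$. Choose $M>1$ such that
\begin{equation}\label{M}
J(M)^2>5Ce^{-cM/\sqrt2}.
\end{equation}
The zeros of $\dot J$ form a countable set, so there is $a\in(1,2)$ that is not a ratio of two positive ones. The solution of \eqref{avd} for $\Phi(X)=\frac12(X_1^2+a^2X_2^2)$ that starts from $(1,1)$ is $\bar X(t)=(J(t),J(at))$. Its velocity $\bar V$ does not vanish for $t>0$. Let $\bar\nu$ be its deviation vector.

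Choose $t_1\in(0,1)$ so small that $\bar X$ satisfies the first inequality in \eqref{neg} on $(0,t_1]$, that $\dot J<0$ there, and that $J(t)<J(t_1)$ for all $t>t_1$. The first requirement can be met by the proof of Lemma \ref{lem:small}, and the last one because $J^2+\dot J^2$ decreases. Then choose $A>0$ such that
\begin{equation}\label{A}
|\inner{\bar\nu}{\bar V}|<\gamma_0AM^{-\alpha/2}\norm{\bar V}\qquad\hbox{on }[t_1,M].
\end{equation}

\noindent\emph{Adding a fast rotation.} We add a variable $y\in\mathbb C\simeq\R^2$. Let $b$ be a smooth function that equals $0$ near $[0,t_1/2]$ and $1$ near $[t_1,\infty)$. Given $K\ge1$, the choice of $t_1$ allows us to define a smooth $G:\R\to\mathbb C$, supported in $(J(t_1),J(t_1/2))$, such that
$$G(J(t))=2iAK^{-1}\,\dot b(t)\,t^{-\alpha/2}e^{iKt}\qquad\hbox{for all }t>0 .$$
As $K\to\infty$, we have $G=\mathcal O(K^{-1})$, $G'=\mathcal O(1)$ and $G''=\mathcal O(K)$, uniformly. Let $\pi:\mathbb C\to\mathbb C$ be smooth and compactly supported, with $\pi(y)=y$ for $|y|\le1$. Set
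$$\phi(X,y)=\Phi(X)+\tfrac12K^2|y|^2-K^{-3/2}\big\langle G(X_1),\pi(K^{3/2}y)\big\rangle .$$
The $XX$, $Xy$ and $yy$ blocks of the Hessian of the last term are $\mathcal O(K^{-1/2})$, $\mathcal O(1)$ and $\mathcal O(K^{1/2})$, respectively. For large $K$, $\phi$ is therefore $\frac12$-strongly convex, and its gradient is Lipschitz.

Let $x=(X,y)$ solve \eqref{avd} for $\phi$, starting from $x_0=((1,1),0)$. We use the following energy estimate: if $\ddot u+\frac\alpha t\dot u+k^2u=f$ with zero initial data, then $(|\dot u|^2+k^2|u|^2)^{1/2}\le\int_0^t|f|$. On $[0,M]$, it gives
$$\norm{X-\bar X}+\|\dot X-\bar V\|=\mathcal O(K^{-3/2})\qquad\hbox{and}\qquad|\dot y|+K|y|=\mathcal O(K^{-1}).$$
In particular, $|K^{3/2}y|<1$ for large $K$, so that
$$\ddot y+\frac\alpha t\dot y+K^2y=G(X_1)=G(J(t))+\mathcal O(K^{-3/2}).$$
A direct computation shows that $Y(t)=AK^{-2}b(t)t^{-\alpha/2}e^{iKt}$ satisfies the same equation, with right-hand side $G(J(t))+\mathcal O(K^{-2})$. The energy estimate gives $K|y-Y|=\mathcal O(K^{-3/2})$, whence
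$$\nabla_y\phi(x(t))=A\,b(t)\,t^{-\alpha/2}e^{iKt}+\mathcal O(K^{-1/2}).$$

On $(0,t_1/2]$, we have $x=(\bar X,0)$ exactly. On $[t_1/2,M]$, the estimates above show that $\dot x\to(\bar V,0)$ and $\inner\nu{\dot x}\to\inner{\bar\nu}{\bar V}$ uniformly. For large $K$, the first inequality in \eqref{neg} thus holds on $(0,t_1]$. On $[t_1,M]$, we have $\norm\nu\ge AM^{-\alpha/2}-o(1)$, so the second one holds by \eqref{A}. Hence there is no restart before time $M$. Finally, $\phi^*\to0$ as $K\to\infty$, and so
$$\frac{\delta(\chi(M))}{\delta(x_0)}\longrightarrow\frac{\Phi(\bar X(M))}{\Phi(1,1)}\ge\frac{J(M)^2}5 .$$
In view of \eqref{M}, this completes the proof of Theorem \ref{thm:lower}.\hfill$\square$

\appendix
\section{Appendix: Proof of Theorem \ref{thm:din}}\label{app}

Let $x$ be the solution of \eqref{din} that starts at rest from $z\notin\argmin(\phi)$. It exists and is unique by \cite[Theorem 2.1]{MP}. We keep the notation $g$, $v$, $\ell$, $\Delta$, $B$ and $p=\dot x+\beta g$, but now $I(t)=\int_0^tv(u)^2\,du/u$. Set $t_1=\alpha\beta$ and $p_1=p(t_1)$, and let $k_0\ge\alpha$. The constants implicit in $\lesssim$ and $\mathcal O$ depend only on $\alpha$ and $\beta_0$. Since every run lasts at least $k_0\beta$, it suffices to verify (a) and (b) of Proposition \ref{prop:count}.

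\smallskip\noindent\emph{The initial phase.} By convexity,
\begin{equation}\label{aenergy}
\frac d{dt}\Big(\phi(x)+\tfrac12v^2\Big)\le-\frac\alpha tv^2 .
\end{equation}
Thus $\Delta\ge\alpha I$. As before, $\ell^2\le t^2I/2$. Inequality \eqref{aenergy} also gives $v(t)\le\int_0^t\norm g$, and Gronwall's lemma yields $\norm{g(t)}\le\norm{g(0)}+L\ell(t)\le\norm{g(0)}\cosh(\sqrt L\,t)$. On $[0,t_1]$, we therefore have
$$\norm g\lesssim\norm{g(0)},\qquad v\lesssim t\norm{g(0)},\qquad\ell\lesssim t^2\norm{g(0)}.$$
Since $t^\alpha\dot x=-\int_0^tu^\alpha\big(g+\beta\nabla^2\phi(x)\dot x\big)du$ and $L\le\beta_0^2/\beta^2$, it follows that
$$\Big\|\dot x+\frac t{\alpha+1}g(0)\Big\|\lesssim\frac{t^2}\beta\norm{g(0)}\qquad\hbox{on }[0,t_1].$$
Hence $v\gtrsim t\norm{g(0)}$ up to a time of order $\beta$, and $I(t_1)\gtrsim\beta^2\norm{g(0)}^2$. We conclude that
\begin{equation}\label{initial}
v(t_1)+\norm{p_1}\lesssim\beta\norm{g(0)}\lesssim\sqrt{I(t_1)}.
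\end{equation}

\noindent\emph{Property (b).} Equation \eqref{din} reads $\frac d{dt}(t^\alpha p)=-(t^\alpha-\alpha\beta t^{\alpha-1})g$, and the weight is nonnegative for $t\ge t_1$. We integrate \eqref{tangent} against $(u^\alpha-\alpha\beta u^{\alpha-1})du$ on $[t_1,t]$, plus an atom of mass $\beta t^\alpha$ at $t$. The total mass $M$ satisfies $M(t_1)=t_1^{\alpha+1}/\alpha$ and $\dot M=t^\alpha$, so $M\ge t^{\alpha+1}/(\alpha+1)$. The integral of $g$ is $t_1^\alpha p_1-t^\alpha\dot x$. Denoting by $e(t)$ the integral of $B(t,\cdot)$, we get
\begin{equation}\label{acert}
\phi(w)\ge\phi(x(t))-\frac eM-\frac{t^\alpha v+t_1^\alpha\norm{p_1}}M\norm{w-x(t)}\qquad\hbox{for all }w\in\R^n .
\end{equation}
As in Lemma \ref{lem:cert}, $\dot e=M\inner g{\dot x}+t^\alpha v^2-t_1^\alpha\inner{p_1}{\dot x}$. Together with \eqref{aenergy}, this gives
$$\frac d{dt}\Big(e+\tfrac12Mv^2\Big)\le\Big(\frac32-\frac\alpha{\alpha+1}\Big)t^\alpha v^2+t_1^\alpha\norm{p_1}v .$$
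We integrate over $[t_1,T]$, and use \eqref{initial} and $T\ge k_0\beta$. At time $T$, we find
$$\frac eM\le\Big(\frac{\alpha+3}2+\mathcal O(k_0^{-\alpha})\Big)I\le\big(1+\mathcal O(k_0^{-\alpha})\big)\Delta .$$
Set $\tau=T/\sqrt{2\alpha}$, so that $\ell\le\tau\sqrt\Delta$. Since $v\le\theta\ell/T\le\theta\sqrt{I/2}$, we also have
$$\frac{T^\alpha v+t_1^\alpha\norm{p_1}}M\le\Big(\frac{(\alpha+1)\theta}{2\alpha}+\mathcal O(k_0^{-\alpha})\Big)\frac{\sqrt\Delta}\tau\le\Big(\frac13+\mathcal O(k_0^{-\alpha})\Big)\frac{\sqrt\Delta}\tau .$$
As $H(1)-\frac13>0.08$, inequality \eqref{acert} shows that $(z,x(T))$ is a $(\tau,\frac1{20})$-slowdown if $k_0$ is large enough. We fix such a $k_0$.

\smallskip\noindent\emph{Property (a).} Let $x^*$ be the minimizer nearest to $z$, and $R=d(z)$. For $t\ge t_1$, set
$$A=\frac{t(t-\beta)}{(\alpha-1)^2},\qquad\zeta=x+\frac t{\alpha-1}\,p,\qquad\mathcal E=A\,\delta(x)+\tfrac12\norm{\zeta-x^*}^2 .$$
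Then $\dot\zeta=-\frac{t-\beta}{\alpha-1}g$, and the computation in Proposition \ref{prop:late} gives
$$\dot{\mathcal E}\le\Big(\dot A-\frac{t-\beta}{\alpha-1}\Big)\delta(x)\le\frac{\beta\,\delta(x)}{(\alpha-1)^2}\le\frac{\beta\,\mathcal E}{t(t-\beta)}.$$
Hence $\mathcal E\le\frac\alpha{\alpha-1}\mathcal E(t_1)$. Since $\delta(z)\le LR^2/2$ and $\norm{g(0)}\le LR$, the estimates for the initial phase show that $\mathcal E(t_1)\lesssim R^2$ and $\norm{x(t_1)-x^*}\lesssim R$. Inequality \eqref{fejer} remains valid. For $t\ge t_1$, we deduce that
$$\delta(x)\lesssim\frac{R^2}{t^2},\qquad\norm{x-x^*}\lesssim R,\qquad v\le\norm p+\beta\sqrt{2L\,\delta(x)}\lesssim\frac Rt .$$
On $[k_0\beta,T)$, we have $\theta\ell<tv\lesssim R$, and $\ell(t)/t^\theta$ increases. There is thus $c\in(0,1)$, depending only on $\alpha$, $\beta_0$ and $\theta$, such that $\ell(ct)\le R/2$ whenever $t\le T$ and $ct\ge k_0\beta$. For such $t$, property (a) follows from Lemma \ref{lem:obs} with $x'=x(ct)$. If $ct<k_0\beta$, take $\eta=\delta(z)$. Then $\sigma(\eta)\ge R/\sqrt{\delta(z)}\ge L^{-1/2}$, so $t\le k_0\beta_0\,\sigma(\eta)/c$.\hfill$\square$

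\end{document}
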